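\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An optimal growth condition for attractors]{An optimal growth condition for attractors of damped hyperbolic equations on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider dissipative equations
\[
\eps u_{tt}+\alpha(x)u_t+\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}=f(x,u)
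\]
with measurable coefficients and Dirichlet condition on an arbitrary open subset of $\R^N$, $N\ge3$. Suppose that $|\partial_uf|\le s\,\omega(s)$, where $s=a(x)+|u|^{2/(N-2)}$ and $\omega$ is concave. We prove that all these equations generate semiflows with global attractors in $H^1_0\times L^2$ if and only if $\int^\infty ds/(s\,\omega(s))=\infty$. Bounded $\omega$ is the critical case treated by Prizzi and Rybakowski.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast $f$ may grow if the equation
\begin{equation}\label{eq}
\begin{aligned}
\eps u_{tt}+\alpha(x)u_t+\beta(x)u-\mathrm Lu&=f(x,u),&&x\in\Omega,\\
u&=0,&&x\in\partial\Omega,
\end{aligned}
\end{equation}
is to have a global attractor in $Z=H^1_0(\Omega)\times L^2(\Omega)$ regardless of the regularity of the data. Here $\Omega\subset\R^N$ is any open set, $\eps>0$, and $\mathrm Lu=\sum_{ij}\partial_i(a_{ij}\partial_ju)$ is uniformly elliptic with bounded measurable coefficients. We put $\rho=2/(N-2)$ if $N\ge3$. If $N\le2$, then $\rho\ge1$ is arbitrary.

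The classical theory on bounded domains \cite{BV,GT,ACH} reaches the growth $|\partial_uf|\le C(1+|u|^\rho)$. Prizzi and Rybakowski \cite{PR} obtained attractors on arbitrary open sets when $|\partial_uf|\le C(a(x)+|u|^\rho)$. At this exponent, which they call critical, they require that $a\in L^r+L^\infty$ with $r\ge N$ and that multiplication by $\alpha$ be bounded on $H^{-1}$.

Larger exponents have been treated with Strichartz estimates by Feireisl \cite{F}, by Kalantarov, Savostianov and Zelik \cite{KSZ} and recently, for forces in $H^{-1}$, in \cite{LMS,LMZZ}. These works concern the Laplacian on the whole space or on a smooth domain. Ball \cite{Ba} goes beyond the critical exponent without Strichartz estimates, but has to assume that weak solutions satisfy the energy equality. We know of no unconditional result beyond the critical exponent in the generality of \cite{PR}.

Call a continuous concave function $\omega\colon[0,\infty)\to[1,\infty)$ a \emph{gauge}. We assume that
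\begin{equation}\label{growth}
|\partial_uf(x,u)|\le\bigl(a(x)+|u|^\rho\bigr)\,\omega\bigl(a(x)+|u|^\rho\bigr),
\end{equation}
where multiplication by $a\ge0$ is bounded from $H^1_0$ to $L^2$. The damping $\alpha$ is any measurable function between two positive constants. With $F(x,u)=\int_0^uf(x,s)\,ds$, our dissipativity condition is
\begin{equation}\label{diss}
f(x,u)u\le\kappa u^2+c(x),\qquad 2F(x,u)\le\kappa u^2+c(x),
\end{equation}
where $c\in L^1(\Omega)$ and $\kappa$ lies below the spectrum of $-\mathrm L+\beta$.

Our aim is to show that the exact threshold is the Osgood condition
\begin{equation}\label{osgood}
\int_1^\infty\frac{ds}{s\,\omega(s)}=\infty .
\end{equation}
If \eqref{osgood} holds, then weak solutions are unique, satisfy the energy equality and form a semiflow with a global attractor (Theorem~\ref{main1}). If $N\ge3$ and $\omega$ is \emph{any} gauge violating \eqref{osgood}, then some equation satisfying all the other assumptions has neither such a semiflow nor a compact attracting set (Theorem~\ref{main2}).

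For $N=3$, for instance, the first theorem applies to $f=g(x)-u^3\log(e+|u|)$ with $g\in L^2$, and further iterated logarithms are allowed. By the second, the growth $|u|^3\log^{1+\delta}|u|$ cannot be allowed for any $\delta>0$. Already for constant $\omega$, Theorem~\ref{main1} contains both main theorems of \cite{PR}. It removes their additional conditions on $\alpha$ and $a$ and weakens their dissipativity condition. Optimality refers to the class of all equations \eqref{eq}: in our examples $f$ depends on $x$ and the leading coefficient is rough. We make no optimality claim for $N\le2$.

For unbounded $\omega$ the function $f(\cdot,u)$ need not lie in $L^2$, so \eqref{eq} cannot be tested with $u_t$. The main step towards Theorem~\ref{main1} is to show that \eqref{osgood} forces the energy flux to vanish along some sequence of frequencies. This use of the flux is in the spirit of \cite{CCFS}. Uniqueness combines Yudovich's argument \cite{Y} with Ladyzhenskaya's integration in time \cite{La}. Compactness follows from a variant of Ball's energy method \cite{Ba,MRW} and needs no tail estimates.

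For Theorem~\ref{main2} we construct an operator with localized eigenfunctions of frequencies $q^k$, where $q$ is the golden ratio. The mechanism is that of von Neumann and Wigner \cite{NW}; see also Castro and Zuazua \cite{CZ}. Three consecutive frequencies are in resonance, as in the Fibonacci model of \cite{VSF}. We design a nonlinearity which moves a pulse of energy from level $k$ to level $k+1$ in a time of about $1/\omega(q^k)$. These times are summable exactly when \eqref{osgood} fails. Designing a nonlinearity so as to produce a cascade, or to fit a given solution, is an idea used by Tao \cite{T1,T2} for other equations. Transfer of energy along a chain of resonances goes back to \cite{CKSTT}.

Section~2 contains the hypotheses and the basic estimates, and Section~3 the existence theorem. Sections~4 and~5 construct the operator and the pulse. They are combined in Section~6.

\subsection*{Notation}
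The norm of $L^2$ is $\|\cdot\|$, and $\la\cdot,\cdot\ra$ is its scalar product or the pairing of $H^{-1}$ with $H^1_0$. We write $\hat f(u)(x)=f(x,u(x))$. A \emph{multiplier} is a function $a$ such that $h\mapsto ah$ is bounded from $H^1_0$ to $L^2$. Positive constants $C$, $c$ may change from line to line.

\section{Preliminaries and estimates for Nemitski operators}

A \emph{global semiflow} on $Z$ is a continuous map $(t,z)\mapsto z\pi t$ from $[0,\infty)\times Z$ to $Z$ with the semigroup property. A \emph{global attractor} is a compact invariant set which attracts all bounded sets. We use the following criterion; see \cite[Corollary 1.1.4 and Proposition 1.1.3]{CD} or \cite[Section 2]{PR}.

\begin{proposition}\label{crit}
A global semiflow has a global attractor if
\begin{enumerate}
\item orbits of bounded sets are bounded;
\item some bounded set meets every orbit;
\item $(z_n\pi t_n)_n$ has a convergent subsequence whenever $(z_n)_n$ is bounded and $t_n\to\infty$.
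\end{enumerate}
\end{proposition}

\begin{hypothesis}\label{hyp}\
\begin{enumerate}
\item The functions $a_{ij}=a_{ji}\in L^\infty(\Omega)$ are uniformly elliptic, $\alpha\in L^\infty(\Omega)$ and $\alpha\ge\alpha_0>0$.
\item $|\beta|^{1/2}$ is a multiplier, and $\|u\|_1^2:=\int_\Omega(\sum a_{ij}\partial_iu\,\partial_ju+\beta u^2)\,dx$ defines an equivalent norm on $H^1_0$.
\item $f$ is measurable in $x$ and $C^1$ in $u$, $f(\cdot,0)\in L^2$, and \eqref{growth} holds with a gauge $\omega$ and a multiplier $a\ge0$.
\item \eqref{diss} holds with $c\in L^1$ and $0\le\kappa<\inf_{u\ne0}\|u\|_1^2/\|u\|^2$.
\end{enumerate}
\end{hypothesis}

The assumptions of \cite{PR} imply this hypothesis with constant $\omega$ and $\kappa=0$. We assume it in this section and the next. Let $\mathbf A=-\mathrm L+\beta$ be the self-adjoint operator of the form $\|\cdot\|_1^2$, let $\|\cdot\|_{-1}$ be the dual norm, and put $\|(u,v)\|_Z^2=\|u\|_1^2+\eps\|v\|^2$.

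A gauge is nondecreasing, and $\omega(s)/s$ is nonincreasing. Hence
\begin{equation}\label{conc}
\omega(s)\le\omega(\mu)(1+s/\mu),\qquad s\ge0,\ \mu>0 .
\end{equation}
Moreover \eqref{osgood} implies $\omega(s)/s\to0$ as $s\to\infty$.

\begin{lemma}\label{nem}
For every $R$ there is a $K$ with the following property. If $\|u\|_1,\|\tilde u\|_1\le R$ and $\Lambda=a+|u|^\rho+|\tilde u|^\rho$, then
\begin{gather}
\|\hat f(u)-\hat f(\tilde u)\|_{-1}\le K\|\omega(\Lambda)(u-\tilde u)\|,\label{n1}\\
\|\omega(\Lambda)h\|\le\omega(\mu)\bigl(\|h\|+K\|h\|_1/\mu\bigr),\qquad h\in H^1_0,\ \mu>0.\label{n2}
\end{gather}
The map $\hat f\colon H^1_0\to H^{-1}$ is Lipschitzian on bounded sets and is the derivative of $u\mapsto\int\hat F(u)\,dx$. Under \eqref{osgood} it is sequentially weakly continuous.
\end{lemma}

\begin{proof}
The H\"older and Sobolev inequalities give $\|\Lambda h\|\le K\|h\|_1$. Since $|\hat f(u)-\hat f(\tilde u)|\le\Lambda\omega(\Lambda)|u-\tilde u|$, we get \eqref{n1}, and \eqref{conc} gives \eqref{n2}. The next two assertions follow on taking $\mu=1$.

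Let $u_n\rightharpoonup u$ and $h\in C_c^\infty(\Omega)$. The same estimates give
\[
|\la\hat f(u_n)-\hat f(u),h\ra|\le C\omega(\mu)\bigl(\|u_n-u\|_{L^2(\operatorname{supp}h)}+1/\mu\bigr).
\]
Let $n\to\infty$, using Rellich's theorem, and then $\mu\to\infty$.
\end{proof}

For $z=(u,v)\in Z$ and $\delta=\alpha_0/(2\eps)$ define
\begin{align*}
E(z)&=\tfrac12\|z\|_Z^2-\int_\Omega\hat F(u)\,dx,\\
D(z)&=\la(\alpha-\delta\eps)v,v\ra+\delta\|u\|_1^2-\delta\la\hat f(u),u\ra .
\end{align*}

\begin{lemma}\label{lsc}
There is a $c_0>0$ such that, for $\Psi\in\{E,D\}$, we have $\Psi(z)\ge c_0\|z\|_Z^2-C$ and
\[
\liminf_n\bigl(\Psi(z_n)-\Psi(z)-c_0\|z_n-z\|_Z^2\bigr)\ge0\quad\text{whenever }z_n\rightharpoonup z .
\]
In particular, $z_n\rightharpoonup z$ and $\limsup E(z_n)\le E(z)$ imply $z_n\to z$.
\end{lemma}

\begin{proof}
Up to an additive constant, $\Psi$ is a coercive quadratic form plus a positive multiple of the integral of $\kappa u^2+c-2\hat F(u)$ or of $\kappa u^2+c-\hat f(u)u$. These integrands are nonnegative. By Rellich's theorem and Fatou's lemma their integrals are sequentially weakly lower semicontinuous.
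\end{proof}

\section{The energy equality and the existence of attractors}

A \emph{weak solution} on an interval is a function $z=(u,u_t)$ which lies in $L^\infty(I;Z)$ for every compact subinterval $I$ and satisfies \eqref{eq} as an $H^{-1}$-valued distribution. Then $u_{tt}\in L^\infty(I;H^{-1})$, and we take $z$ to be weakly continuous in $Z$.

Throughout this section we assume \eqref{osgood}. By the Arzel\`a--Ascoli theorem, a uniformly bounded sequence of weak solutions has a subsequence which converges weakly in $Z$ at every time. By Lemma~\ref{nem} the limit is a weak solution.

\begin{proposition}\label{uniq}
For every $z_0\in Z$ there is a weak solution on $[0,\infty)$ with $z(0)=z_0$. It is unique on every interval $[0,t]$.
\end{proposition}

\begin{proof}
Let $P$ be the spectral projection of $\mathbf A$ for $[0,n]$. The equation $\eps u''+P\alpha u'+\mathbf Au=P\hat f(u)$ with data $Pz_0$ is an ordinary differential equation in $PL^2$, and $E$ decreases along its solution. By Lemma~\ref{lsc} these solutions are global and bounded uniformly in $n$. As above, a subsequence converges to a weak solution.

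Let $u$, $\tilde u$ be solutions with the same data. Put $w=u-\tilde u$, $W(t)=\int_0^tw$ and $g=\hat f(u)-\hat f(\tilde u)$. Then $\eps w_t+\alpha w+\mathbf AW=\int_0^tg$. This equation may be tested with $w$, which gives
\[
\eps\|w(t)\|^2+\|W(t)\|_1^2\le2\int_0^t\la g(s),W(t)-W(s)\ra\,ds .
\]
Let $y(t)^2$ be the supremum of the left side over $[0,t]$. Then \eqref{n1} and \eqref{n2} with $\mu=1/y(s)$ yield
\[
y(t)\le4\int_0^t\|g\|_{-1}\,ds\le C\int_0^ty\,\omega(1/y)\,ds,
\]
the integrand being $0$ where $y=0$. Since $\int_0^1dy/(y\,\omega(1/y))=\infty$, Osgood's lemma gives $y=0$.
\end{proof}

\begin{theorem}\label{energy}
Every weak solution $z=(u,v)$ satisfies
\begin{equation}\label{ee}
E(z(t))+\int_{t_0}^t\la\alpha v,v\ra\,ds=E(z(t_0)),\qquad t_0\le t .
\end{equation}
\end{theorem}

\begin{proof}
For $k\ge0$ choose $\mu_k$ with $\mu_k/\omega(\mu_k)=2^k$. Then $\mu_{k+1}\ge2\mu_k$ and
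\[
\int_{\mu_k}^{\mu_{k+1}}\frac{ds}{s\,\omega(s)}\le2^{k+1}\int_{\mu_k}^\infty\frac{ds}{s^2}=\frac2{\omega(\mu_k)} .
\]
Hence $\sum_k1/\omega(\mu_k)=\infty$. Let $P_k$ be the spectral projection of $\mathbf A^{1/2}$ for $[0,\mu_k]$. The function $P_kz$ is Lipschitzian into $Z$, and almost everywhere
\begin{equation}\label{flux}
\frac d{dt}E(P_kz)=-\la\alpha v,P_kv\ra+\Phi_k,\qquad\Phi_k=\la\hat f(u)-\hat f(P_ku),P_kv\ra .
\end{equation}
Put $u_j=(P_{j+1}-P_j)u$, so that $\|u_j\|\le\|u_j\|_1/\mu_j$. Apply \eqref{n1} with $\tilde u=P_ku$, and then \eqref{n2} to each $u_j$ with $\mu=\mu_j$. This gives $|\Phi_k|\le C\|P_kv\|_1\sum_{j\ge k}2^{-j}\|u_j\|_1$, that is,
\[
\frac{|\Phi_k|}{\omega(\mu_k)}\le C\,\frac{\|P_kv\|_1}{\mu_k}\cdot\sum_{j\ge k}2^{k-j}\|u_j\|_1 .
\]
As a sequence in $k$, the first factor has $\ell^2$-norm at most $2\|v\|$, by the spectral theorem and $\mu_{k+1}\ge2\mu_k$. The second has $\ell^2$-norm at most $2\|u\|_1$, by Young's inequality. Therefore
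\[
\sum_k\frac1{\omega(\mu_k)}\int_{t_0}^t|\Phi_k|\,ds<\infty ,
\]
and $\int_{t_0}^t|\Phi_k|\,ds\to0$ along a subsequence. Integrate \eqref{flux} and pass to the limit along it.
\end{proof}

This leads to our first main result.

\begin{theorem}\label{main1}
Assume Hypothesis~\ref{hyp} and \eqref{osgood}. Then the weak solutions of \eqref{eq} are unique, satisfy \eqref{ee} and form a global semiflow on $Z$. This semiflow has a global attractor.
\end{theorem}

\begin{proof}
By \eqref{ee} and Lemma~\ref{lsc}, orbits of bounded sets are bounded. Let $z_n\to z$ and $t_n\to t$. By weak compactness, weak equicontinuity and uniqueness, the solutions converge weakly at every time and $z_n\pi t_n\rightharpoonup z\pi t$. The integral in \eqref{ee} is weakly lower semicontinuous, so $\limsup E(z_n\pi t_n)\le E(z\pi t)$. Thus $z_n\pi t_n\to z\pi t$, and $\pi$ is a global semiflow.

Put $\tilde E(z)=E(z)+\delta\eps\la u,v\ra+\frac\delta2\la\alpha u,u\ra$. Testing \eqref{eq} with $u$ and using \eqref{ee}, we find
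\begin{equation}\label{mod}
\frac d{dt}\tilde E(z(t))=-D(z(t)).
\end{equation}
Since $\tilde E$ is bounded on each orbit, each orbit meets the bounded set $\{D\le1\}$.

It remains to check condition (3) of Proposition~\ref{crit}. Let $z_n(\cdot)$ be uniformly bounded solutions on $[-t_n,0]$, where $t_n\to\infty$. Passing to a subsequence, we may assume that $z_n(t)\rightharpoonup z(t)$ for all $t\le0$, where $z(\cdot)$ is a bounded solution, and that $E(z_n(0))-E(z(0))\to m\ge0$. Both $z_n$ and $z$ satisfy \eqref{ee}. Hence, for every $t\le0$,
\[
m\le\liminf_n\bigl(E(z_n(t))-E(z(t))\bigr)\le C\liminf_n\|z_n(t)-z(t)\|_Z^2 .
\]
The second inequality is Taylor's formula, since $E'$ is Lipschitzian on bounded sets. Lemma~\ref{lsc} now gives $\liminf_n(D(z_n(t))-D(z(t)))\ge c_0m/C$. By Fatou's lemma, for every $l>0$,
\[
\frac{c_0m}C\,l\le\liminf_n\int_{-l}^0\bigl(D(z_n)-D(z)\bigr)\,dt .
\]
By \eqref{mod} the right side is bounded independently of $l$. So $m=0$, and $z_n(0)\to z(0)$ by Lemma~\ref{lsc}.
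\end{proof}

\section{A self-similar elliptic operator}

From now on $N\ge3$, $\Omega=\R^N$ and
\[
q=\frac{1+\sqrt5}2,\qquad\lambda_j=q^j,\qquad M_j=\lambda_j^{(N-2)/2}\qquad(j\in\Z).
\]
Thus $\lambda_j+\lambda_{j+1}=\lambda_{j+2}$.

Let $\eta$ be continuous on $(0,\infty)$ with $\eta(qs)=\eta(s)$ and $|\eta|\le1/2$. Define
\[
V(s)=s^{N-1}e^{\eta(s)},\qquad r(s)^N=N\int_0^sV,\qquad A(x)=r'(s)^2\ \text{ for }|x|=r(s).
\]
Then $r(s)$ is comparable to $s$. The function $A$ lies between positive constants, and tends uniformly to $1$ as $\sup|\eta|\to0$. Let $\bH=-\operatorname{div}(A\nabla)$.

We regard radial functions as functions of $s$ and omit the area of the unit sphere from integrals. They form the space $L^2(V\,ds)$, on which $\bH u=-V^{-1}(Vu')'$. The unitary dilation by $q$ conjugates $\bH$ to $q^2\bH$. By the Cauchy--Schwarz inequality, radial $u\in H^1$ satisfy
\begin{equation}\label{radial}
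|u(s)|\le Cs^{1-N/2}\|\bH^{1/2}u\| .
\end{equation}
For $\mu\in\C$, the solution of $\bH u=\mu^2u$ which is regular at $0$ is given by
\begin{equation}\label{volt}
\varphi_\mu(s)=1-\mu^2\int_0^s\int_0^t\frac{V(t')}{V(t)}\varphi_\mu(t')\,dt'\,dt .
\end{equation}
It is even and entire in $\mu$, $|\varphi_\mu(s)|\le e^{2|\mu|s}$, and $\varphi_{q\mu}(s)=\varphi_\mu(qs)$.

We use the Weyl--Titchmarsh--Kodaira expansion theorem; see \cite{EGNT} for nonsmooth coefficients. It provides a measure $\nu$ on $[0,\infty)$ such that $g\mapsto\int g\varphi_\mu V\,ds$ is unitary from $L^2(V\,ds)$ onto $L^2(\nu)$ and transforms $\bH$ into multiplication by $\mu^2$. Here $\nu(\{0\})=0$ and, by scaling, $\nu(qI)=q^N\nu(I)$.

\begin{proposition}\label{op}
Let $0<\delta\le1$, and let finitely many vectors $v_i=(v_{i0},v_{i1},v_{i2})\in(0,\infty)^3$ be given. Put $v_{ij}=0$ for all other $j\in\Z$. There is an $\eta$ with $|\eta|\le\delta/2$ such that $\varphi_1$ is an eigenfunction of $\bH$. Put
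\[
\phi_j(s)=M_j\varphi_1(\lambda_js)/\|\varphi_1\|,\quad\text{so that}\quad\bH\phi_j=\lambda_j^2\phi_j,\quad\|\phi_j\|=1/\lambda_j,
\]
and let $\Pi$ be the orthogonal projection onto the complement of all the $\phi_j$. Then $\eta$ can be chosen so that the following holds.
\begin{enumerate}
\item There are numbers $c_i>0$ and nondegenerate compact intervals $J_i\subset(0,\infty)$ with
\[
|c_i\phi_j(s)-v_{ij}|\le\delta\min(q^{j/2},q^{-2j}),\qquad s\in J_i,\ j\in\Z .
\]
\item $|\varphi_\mu(s)|+s^{-1}|\partial_\mu\varphi_\mu(s)|\le C(1+|\mu|s)^Ce^{2|\Im\mu|s}$ for $\mu\in\C$, $s>0$.
\item There is a $\theta>0$ with the following property. If $l\ge1$ and $g(t)$, $0\le t\le l$, is radial and supported in $\{s\le s_1\}$, with $\|g\|,\|g_t\|\le1$, then
\[
\Bigl\|\int_0^te^{-it'\bH^{1/2}}\Pi g(t')\,dt'\Bigr\|\le C(s_1)\,l^{1-\theta},\qquad0\le t\le l .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
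\emph{Step 1: the coefficient.} Choose distinct $y_i\in[1,q)$. Choose a smooth $\Theta>0$ on $(0,\infty)$ which is a multiple of $y^3$ near $0$ and of $y^{-3}$ near $\infty$, with
\[
\Theta(q^jy_i)=v_{ij}\quad(j=0,1,2),\qquad\Theta(q^jy_i)\le\tfrac\delta8\min(q^{j/2},q^{-2j})\quad\text{otherwise}.
\]
Put $B=y^{1/2}\Theta$ and $b=2yB'/B$. Thus $b=7$ near $0$ and $b=-5$ near $\infty$. Let $0\le b_1\in C_c^\infty(1,2)$ be nonzero. Let $\chi$ be smooth and nondecreasing, $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. For large $R$, $|\vartheta|\le1$ and $\gamma=-(N-1)\pi/4$ set
\begin{gather*}
m(s)=\chi(s/\sqrt R)\,\frac{b(s/R)+i\vartheta b_1(s/R)}s,\\
h(s)=\Im\bigl(m(s)e^{2i(s+\gamma)}\bigr),\qquad\eta(s)=\sum_{k\in\Z}h(q^ks).
\end{gather*}
Then $|m^{(n)}(s)|\le C_ns^{-1-n}$ and $|\eta|\le CR^{-1/2}$. In Steps 1--4 all constants are independent of $R$ and $\vartheta$, and $o(1)$ refers to $R\to\infty$.

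\emph{Step 2: a normal form} (cf.\ \cite{HL}). Write $\eta=\eta_-+\eta_+$, where $\eta_-$ contains the terms with $k\le0$, and put $V_-=s^{N-1}e^{\eta_-}$. We have $|\eta_+|\le C/s$ and $|\eta_-'|\le C\log(2+s)/s$. Let $\mu\in J:=[q^{-1/2},q^{1/2}]$. For a real solution of $\bH u=\mu^2u$ put
\[
\xi=e^{-i\mu s}\bigl(V_-^{1/2}u-i\mu^{-1}V_-^{-1/2}Vu'\bigr).
\]
A direct calculation gives
\[
\xi'=i\mu(\cosh\eta_+-1)\xi+\Bigl(\frac{N-1}{2s}+\frac{\eta_-'}2+i\mu\sinh\eta_+\Bigr)e^{-2i\mu s}\bar\xi .
\]
Up to $O(s^{-2})$, the coefficient of $\bar\xi$ is the sum of
\[
\varpi(s)=\tfrac12m(s)e^{2i((1-\mu)s+\gamma)}
\]
and of terms $n(s)e^{i\sigma s}$. Their frequencies are $-2\mu$, $-2q^k-2\mu$ and, for $k\ne0$, $2q^k-2\mu$, so $|\sigma|\ge c$. The amplitudes $n$ tend to $0$ at infinity. Their variation on $[s,\infty)$ is $O(1/s)$ for the term $(N-1)/(2s)$, $O(\min(1/s,q^k))$ for $k\le0$ and $O(q^{-k}/s)$ for $k>0$. Integrating by parts, we see that the sum of these terms has a primitive $Q=O(\log(2+s)/s)$.

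Thus $Q$, $Q'$ and $\varpi$ are $O(s^{-3/4})$, and $|Q|\le1/2$ for $s\ge s_0$. The function $\zeta=\xi-Q\bar\xi$ satisfies the real-linear equation
\begin{equation}\label{nf}
\zeta'=\varpi\bar\zeta+O(s^{-3/2})|\zeta|,\qquad s\ge s_0 .
\end{equation}

\emph{Step 3: the eigenfunction.} Let $\mu=1$. Define $\mathcal B$ by $\mathcal B'=\frac12(\Re m)\mathcal B$ and $\mathcal B(s)=B(s/R)$ for $s\ge\sqrt R$. Write $\zeta=e^{i\gamma}\mathcal B\,(X+iY)$. Up to errors $O(s^{-3/2})(|X|+|Y|)$, equation \eqref{nf} becomes
\[
X'=\frac{\vartheta b_1(s/R)}{2s}Y,\qquad\mathcal B^{-2}(\mathcal B^2Y)'=\frac{\vartheta b_1(s/R)}{2s}X .
\]
As $R\to\infty$, $\varphi_1$ and $V\varphi_1'$ converge locally uniformly to their counterparts for $\eta=0$. For $\eta=0$ the Bessel asymptotics give $\xi(s)\to c\,e^{i\gamma}$ with $c>0$. Also $\varpi=0$ for $s\le\sqrt R/2$. Hence a positive multiple $\tilde\phi$ of $\varphi_1$ has $(X,Y)=(1,0)+o(1)$ at $s=\sqrt R/2$.

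We have $\mathcal B(t)\le C\mathcal B(s)$ for $t\le s\le2R$. Forward integration and Gronwall's lemma give $(X,Y)=(1,0)+O(\vartheta)+o(1)$ on $[\sqrt R/2,2R]$, and then
\[
Y(2R)=c\,\vartheta+O(\vartheta^2)+o(1),\qquad c>0 .
\]
We also have $\mathcal B(t)\le C\mathcal B(s)$ for $t\ge s\ge2R$. Integration from infinity therefore gives a solution, continuous in $\vartheta$, with $(X,Y)=(1,0)+O(R^{-1/2})$ on $[2R,\infty)$. By the intermediate value theorem there is a $\vartheta=\vartheta(R)\to0$ for which the two quotients $Y/X$ agree at $2R$. For this $\vartheta$ we have $\tilde\phi\in H^1$ and, uniformly in $s$,
\begin{equation}\label{asym}
R^{1/2}s^{N/2-1}\tilde\phi(s)=
\begin{cases}
\Theta(s/R)\,(\cos(s+\gamma)+o(1)),&s\ge\sqrt R,\\
O(R^{-5/4}s^{1/2}),&s\le\sqrt R.
\end{cases}
\end{equation}
The second line holds because $|\tilde\phi|\le C\mathcal B\,(1+s)^{(1-N)/2}$ and $\mathcal B\le CR^{-7/4}$ in that range.

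\emph{Step 4: proof of} (1). Choose $|\gamma_*|\le\pi/3$ with $3\gamma_*\equiv\gamma$ modulo $2\pi$. The flow $s\mapsto(s,qs)$ on the torus is minimal. So there are $s_i'=Ry_i+o(R)$ such that $s_i'+\gamma$ and $qs_i'+\gamma$ tend to $\gamma_*$ modulo $2\pi$. Then $q^2s_i'+\gamma$ tends to $2\gamma_*-\gamma\equiv-\gamma_*$, and all three cosines tend to $\cos\gamma_*\ge1/2$. Take
\[
J_i=[s_i',s_i'+1/R],\qquad c_i=R^{1/2}(s_i')^{N/2-1}\|\tilde\phi\|/\cos\gamma_* .
\]
As $y\Theta'/\Theta$ is bounded, \eqref{asym} at the points $q^js$ gives (1) for large $R$. We now fix $R$.

\emph{Step 5: proof of} (2). By \eqref{nf}, $|\zeta'|\le C|\zeta|/s$. This gives the bound on $\varphi_\mu$ for $\mu\in J$, and by scaling for all real $\mu$. The Phragm\'en--Lindel\"of theorem in the variable $\mu s$ extends it to $\C$. Cauchy's estimate bounds the derivative.

\emph{Step 6: proof of} (3). Let $\nu_c$ be $\nu$ without its atoms at the $\lambda_j$. We claim that
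\begin{equation}\label{holder}
\nu_c(I)\le C|I|^c\quad\text{for all intervals }I\subset J .
\end{equation}
Let $|I|=\epsilon$ be small, $\mu\in I$, $S=\epsilon^{-c'}$ and $n(\mu,S)=\int_0^S\varphi_\mu^2V\,ds\ge c$. By (2), the transform of $\varphi_\mu1_{(0,S)}$ differs on $I$ from $n(\mu,S)$ by at most $C\epsilon S^C\le C\epsilon^{1/2}$, if $c'$ is small. Parseval's identity gives
\begin{equation}\label{pars}
\nu(I)\le(1+C\epsilon^{1/2})/n(\mu,S).
\end{equation}
If $1\in I$, take $\mu=1$. Since $\nu(\{1\})=1/n(1,\infty)$ and $n(1,\infty)-n(1,S)\le CS^{-4}$, we obtain \eqref{holder} in this case.

Suppose next that $|\mu-1|\ge d$. From $|\zeta'|\le C|\zeta|/s$ we get $|\zeta|\ge cd^C$ on $[s_0,C/d]$. For $s\ge C/d$, the function $\varpi$ has a primitive $Q_1=O(1/(ds))$ with $|Q_1|\le1/2$, and
\[
(\zeta-Q_1\bar\zeta)'=O(d^{-1}s^{-2}+s^{-3/2})|\zeta| .
\]
So $|\zeta|\ge cd^C$ for all $s\ge s_0$. Since $V_-^{1/2}\varphi_\mu=\Re(e^{i\mu s}\xi)$ and $\xi'=O(s^{-3/4})|\xi|$, it follows that $n(\mu,S)\ge cd^CS$. Take $d\ge\epsilon$ to be so small a power of $\epsilon$ that $d^CS\ge S^{1/2}$. If $\operatorname{dist}(1,I)\ge d$, then \eqref{pars} gives \eqref{holder}. Otherwise $I$ lies in an interval of length at most $2d$ containing $1$, and the first case applies.

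By scaling, $\nu_c(I)\le C\Lambda^N|I|^c$ for $I\subset[0,\Lambda]$, $\Lambda\ge1$, $|I|\le1$. For a scalar function $G$ on $[0,l]$ with Fourier transform $\check G$, and for $|I|=1/l$, we have $\sup_I|\check G|^2\le C\int_I(l|\check G|^2+l^{-1}|\check G'|^2)$. Summation and Plancherel's theorem give
\[
\int_0^\Lambda|\check G|^2\,d\nu_c\le C\Lambda^Nl^{1-c}\int_0^l|G|^2\,dt .
\]
Apply this to $G=1_{[0,t]}g(\cdot,s)$, and use (2) and the Cauchy--Schwarz inequality in $s$. The part of the integral in (3) with frequencies $\mu\le\Lambda$ then has norm at most $C\Lambda^Cl^{1-c/2}$. By an integration by parts in time, the rest has norm at most $(2+l)/\Lambda$. Choose $\Lambda$ to be a small power of $l$.
\end{proof}

\section{A lattice of resonant triads and a shadowing result}

Let $\cX$ be the real Banach space of complex sequences $z=(z_j)_{j\in\Z}$ with $\|z\|_\cX=\sup_jq^{|j|}|z_j|<\infty$, and let $|z|_2$ be the $\ell^2$-norm. For $h\colon\C^3\to\R$ and $k\in\Z$ define the vector field
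\[
\cV_k[h](z)_j=-2iq^{j-k}\,\partial_{\bar z_j}h(z_k,z_{k+1},z_{k+2}).
\]
Put $T=\Im(\bar z_0\bar z_1z_2)$. The components $0,1,2$ of $\cV_0[T]$ are $(-\bar z_1z_2,-q\bar z_0z_2,q^2z_0z_1)$. We call $h$ \emph{admissible} if
\[
h=P(|z_1|^2,|z_2|^2)\,T+Q(|z_1|^2,|z_2|^2),\qquad P,Q\in C_c^\infty(\R^2\setminus\{0\}).
\]
In that case $\cV_k[h]$ changes $(|z_k|^2,|z_{k+1}|^2,|z_{k+2}|^2)$ at a rate proportional to $(-1,-q,q^2)$.

Let $\chi$ increase smoothly from $0$ to $\pi/2$, with $\chi'$ even, nonincreasing on $[0,\infty)$ and positive exactly on $(-\frac34,\frac34)$. Put
\[
\sigma=\sin^2\chi,\quad\sigma_k(\tau)=\sigma(\tau-k),\quad e_j=q^2\sigma_{j-2}-q\sigma_{j-1}-\sigma_j,\quad y_j=\sqrt{e_j}.
\]
Then $y_j(\tau)=y_0(\tau-j)$. Since $q^2=q+1$, the function $y_0$ is positive exactly on $(-\frac{11}4,\frac34)$. It is smooth, because it equals $q\sin\chi(\tau+2)$ and $\cos\chi(\tau)$ near the two endpoints. Thus $y=(y_j)$ is a travelling pulse. Let $y^0=y(0)$, which is supported in $\{0,1,2\}$, and let $\Gamma=(e_1,e_2)$.

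\begin{lemma}\label{pulse}
$\Gamma$ embeds $(-\frac74,\frac{11}4)$ into $\R^2\setminus\{0\}$ and vanishes elsewhere. There is an admissible $h_0=P_0T$ such that $y'=\sum_k\cV_k[h_0](y)$. The function $P_0\circ\Gamma$ is positive on $(-\frac34,\frac34)$, and $\Gamma(\tau)\notin\operatorname{supp}P_0$ for $|\tau|>\frac34$.
\end{lemma}

\begin{proof}
We have $\Gamma'=\sigma_{-1}'(q^2,0)+\sigma_0'(-q,q^2)-\sigma_1'(1,q)-\sigma_2'(0,1)$. At each point of the interval, either one or two consecutive coefficients are nonzero, so $\Gamma'\ne0$.

Suppose that $\Gamma(\tau)=\Gamma(\tau')$ with $\tau<\tau'$ in the interval. The increments $d_k=\sigma_k(\tau')-\sigma_k(\tau)$, $-1\le k\le2$, satisfy $d_{k+2}+qd_{k+1}=q^2d_k$. So $d_k=C_1+C_2(-q^2)^k$. As $\sigma'$ is even and nonincreasing on $[0,\infty)$, the sequence $d_k$ has no strict interior local minimum. Hence $C_2=0$, and the $d_k$ are equal and positive. From $d_2>0$ we get $\tau'>\frac54$. Then $d_{-1}=d_0>0$ means $\sigma(\tau+1)=\sigma(\tau)<1$, which forces $\tau\le-\frac74$, a contradiction. Since $\Gamma$ tends to $0$ at both endpoints, it is an embedding.

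On $[-\frac34,\frac34]$ the functions $y_0/\cos\chi$, $y_1$ and $y_2/\sin\chi$ are smooth and positive. So $\sigma'/(2y_0y_1y_2)$, extended by zero, is smooth. Using a tubular neighbourhood, write it as $P_0\circ\Gamma$. Multiplied by $2y_j$, the $j$-th equation becomes $e_j'=q^2\sigma_{j-2}'-q\sigma_{j-1}'-\sigma_j'$, which is true. Where $y_j=0$, both sides of the equation vanish.
\end{proof}

Call an admissible function a \emph{control} if the supports of its $P$ and $Q$ meet $\Gamma(\R)$ only in $\Gamma((0,1))$. Given controls $K_1,\dots,K_5$, put $h_p=h_0+\sum p_lK_l$ for $p\in\R^5$. By the support conditions there is an $r_0>0$ with the following property. On the $r_0$-neighbourhood $\mathcal U$ of $y([0,1])$ in $\cX$, for any parameters $p^k$, the fields $\cV_k[h_{p^k}]$ with $k\ne0,1$ vanish, and the system $z'=\sum_k\cV_k[h_{p^k}](z)$ reduces to
\begin{equation}\label{four}
z'=\cV_0[h_p](z)+\cV_1[h_0](z),\qquad p=p^0 .
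\end{equation}
This system moves only $z_0,\dots,z_3$. For its solution with $z(0)=\xi$ define $\mathcal M(\xi,p)_j=z_{j+1}(1)$. The map $\mathcal M$ is smooth near $(y^0,0)$, and $\mathcal M(y^0,0)=y^0$. Denote its partial derivatives at this point by $\mathcal M_\xi$ and $\mathcal M_p$.

The three quantities
\[
\sum_{j=0}^3|z_j|^2,\qquad\sum_{j=0}^3(-q^{-2})^j|z_j|^2,\qquad h_0(z_0,z_1,z_2)+q^{-1}h_0(z_1,z_2,z_3)
\]
have the same values at $\tau=0$ and $\tau=1$. For the third, this is conservation of the Hamiltonian, since the controls vanish near $y(0)$ and $y(1)$. Let $\ell=(\ell_1,\ell_2,\ell_3)$ be their differentials at $y^0$. These involve only the coordinates $0,1,2$. They are independent, as $\ell_1,\ell_2$ are independent forms in the real parts and $\ell_3$ is a nonzero form in the imaginary parts. Moreover
\begin{equation}\label{cons}
\ell_i\mathcal M_\xi=\gamma_i^{-1}\ell_i,\qquad\ell\mathcal M_p=0,\qquad(\gamma_1,\gamma_2,\gamma_3)=(1,-q^{-2},q^{-1}).
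\end{equation}
From $(e_0,e_1,e_2)(0)=(\frac12,q^2-\frac q2,\frac{q^2}2)$ we get $\ell_2y^0=0$. Clearly $\ell_3y^0=0$ and $\ell_1y^0>0$.

\begin{lemma}\label{control}
The controls can be chosen so that $\mathcal M_p$ maps $\R^5$ onto the space of all $\zeta$ supported in $\{-1,0,1,2\}$ with $\ell\zeta=0$.
\end{lemma}

\begin{proof}
This space has dimension five, so it suffices to find five controls with independent effects. Let $\Psi(\tau)$ be the flow from time $\tau$ to time $1$ of the linearization of \eqref{four} along $y$, with $p=0$, in $\C^4$. The effect of $K$ is $\int_0^1\Psi(\tau)\cV_0[K](y(\tau))\,d\tau$, and these vectors form a real subspace $\mathcal W$.

Concentrate $K$ near $\Gamma(\tau)$, taking either $Q=0$, or $P=0$ and a $Q$ which vanishes on the curve and has prescribed normal derivative. Since $\mathcal W$ is closed, it contains $\Psi(\tau)\mathbf r(\tau)$ and $\Psi(\tau)\mathbf n(\tau)$ for $0\le\tau\le1$, where
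\[
\mathbf r=(-y_1y_2,-qy_0y_2,q^2y_0y_1,0),\qquad\mathbf n=i(0,e_2'y_1,-qe_1'y_2,0).
\]
The vector $\mathbf r(0)$ is parallel to $y'(0)$, and $\mathbf r(1)$ to $(1,0,0,0)$. So $\mathcal W$ contains the independent real vectors $y'(1)$ and $(1,0,0,0)$.

As $y_3(0)=0$, the vector $\mathbf n(0)$ is parallel to $i(0,y_1,y_2,2y_3)(0)$. This is the generator of the symmetry $z\mapsto(z_0,e^{i\theta}z_1,e^{i\theta}z_2,e^{2i\theta}z_3)$ of \eqref{four}. Also $\mathbf n$ is parallel to $i(0,-y_1,y_2,0)$ on $[\frac34,1]$. So $\mathcal W$ contains the independent imaginary vectors $i(0,y_1,y_2,2y_3)(1)$ and $i(0,-y_1,y_2,0)(1)$.

Finally, a solution $\zeta$ of the linearized system satisfies
\[
\Im\zeta_0'=-(P_0\circ\Gamma)\,\Im(y_1\zeta_2-y_2\zeta_1).
\]
If $\zeta(\tau)=\mathbf n(\tau)$ with $\tau$ slightly less than $\frac34$, the right side has a strict sign on $[\tau,\frac34)$ and vanishes afterwards. So $\Im\zeta_0(1)\ne0$, which gives a fifth independent vector.
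\end{proof}

Fix these controls. For $r>0$ and $n_0\in\Z$ let $\mathcal P$ be the set of all sequences $(\xi^n,p^n)_{n\ge n_0}$ with
\[
\|\xi^n-y^0\|_\cX\le r,\qquad|p^n|\le r,\qquad\xi^{n_0}_j=0\ \text{ for }j\ge3 .
\]
It is compact in the topology of coordinatewise convergence.

\begin{proposition}\label{shadow}
For every small $r$ there is a $\delta>0$, independent of $n_0$, with the following property. Let $\Xi^n\colon\mathcal P\to\cX$, $n\ge n_0$, have continuous coordinates, and suppose that on $\mathcal P$, for all $n$,
\begin{equation}\label{sh}
\|\Xi^n-\mathcal M(\xi^n,p^n)\|_\cX\le\delta,\qquad\Bigl|\sum_{k=n_0}^n\bigl(|\Xi^k|_2^2-|\xi^k|_2^2\bigr)\Bigr|\le\delta .
\end{equation}
Then at some point of $\mathcal P$ we have $\xi^{n+1}=\Xi^n$ for all $n$.
\end{proposition}

\begin{proof}
We introduce further unknowns $m_n\in[-r,r]$ and solve
\[
\xi^{n+1}=(1+m_n)\Xi^n,\qquad|\xi^n|_2^2=|y^0|_2^2+\sum_{n_0\le k<n}\bigl(|\Xi^k|_2^2-|\xi^k|_2^2\bigr).
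\]
This suffices, since the second equation gives $|\xi^{n+1}|_2=|\Xi^n|_2$ and so $m_n=0$. With $\zeta^n=\xi^n-y^0$ the system reads
\begin{equation}\label{lin}
\zeta^{n+1}-\mathcal M_\xi\zeta^n-\mathcal M_pp^n-m_ny^0=d^n,\qquad\ell_1\zeta^n=\epsilon_n .
\end{equation}
Here $d^n$ and $\epsilon_n$ are coordinatewise continuous functions of the unknowns, and $\|d^n\|_\cX+|\epsilon_n|\le C(r^2+\delta)$.

For given bounded right sides, \eqref{lin} can be solved as follows. Put
\[
\zeta^n_j=\sum_{k=1}^{n-n_0}d^{n-k}_{j+k-1}\quad(j\ge3),\qquad\zeta^n_j=-\sum_{k\ge0}d^{n+k}_{j-1-k}\quad(j\le-1).
\]
Using a fixed right inverse of $\ell$, choose $\zeta^n_0,\zeta^n_1,\zeta^n_2$ with
\[
\ell_1\zeta^n=\epsilon_n,\qquad\ell_i\zeta^n=-\sum_{k\ge0}\gamma_i^{k+1}\ell_id^{n+k}\quad(i=2,3).
\]
Put $m_n=(\epsilon_{n+1}-\epsilon_n-\ell_1d^n)/\ell_1y^0$. We have $(\mathcal M_\xi\zeta)_j=\zeta_{j+1}$ for $j\notin\{-1,0,1,2\}$. Together with \eqref{cons}, this shows that $\zeta^{n+1}-\mathcal M_\xi\zeta^n-m_ny^0-d^n$ lies in the space of Lemma~\ref{control}. This determines $p^n$.

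This solution operator is bounded in the supremum norms, and coordinatewise continuous on bounded sets. It gives $\zeta^{n_0}_j=0$ for $j\ge3$. If $C(r^2+\delta)\le r$, we obtain a continuous map of the compact convex set of unknowns into itself. The Schauder--Tychonoff theorem completes the proof.
\end{proof}

We next express $h_p$, approximately, through functions of one real variable. For $W\colon\R^3\to\R$ let $\la W\ra(z)$ be the mean over $(\theta_0,\theta_1)\in\mathbb T^2$ of $W(x_0,x_1,x_2)$, where $x_j=\Im(z_je^{i\theta_j})$ and $\theta_2=\theta_0+\theta_1$. Then
\begin{equation}\label{mean}
-2i\,\partial_{\bar z_j}\la W\ra\ \text{ is the mean of }\ e^{-i\theta_j}\partial_jW(x_0,x_1,x_2).
\end{equation}

\begin{lemma}\label{ridge}
Let $\delta_1,R_0>0$. There are finitely many $v_i\in(0,\infty)^3$ and functions $g_{p,i}\in C_c^\infty(\R\setminus\{0\})$, affine in $p$, such that $W_p(x)=\sum_i\int_0^{v_i\cdot x}g_{p,i}$ satisfies
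\[
|\nabla\la W_p\ra(z)-\nabla h_p(z)|\le\delta_1|z|,\qquad|z|\le R_0,\ |p|\le1 .
\]
\end{lemma}

\begin{proof}
It suffices to treat one admissible $h$. Approximate $P$ and $Q$ in $C^1$ on a large square by polynomials which vanish at $0$ together with their gradients. This changes $\nabla h$ by a small multiple of $|z|$. Using $\theta_1,\theta_2$ as variables, we find for integers $k,l\ge0$
\[
\la x_1^{2k}x_2^{2l}\ra=c_{kl}|z_1|^{2k}|z_2|^{2l},\qquad\la x_0x_1^{2k+1}x_2^{2l+1}\ra=-c_{kl}'|z_1|^{2k}|z_2|^{2l}\,T,
\]
with positive constants. So the approximation is $\la W\ra$ for a polynomial $W$ without terms of degree less than four. The powers $(v\cdot x)^k$, with $v$ in an open set, span the homogeneous polynomials of degree $k$. Hence $W=\sum_iG_i(v_i\cdot x)$ with $G_i'(t)=O(t^2)$ at $0$. Cut off $G_i'$ for large $|t|$ and for $|t|\le\epsilon$. On the relevant range this changes it by at most $C\epsilon|t|$.
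\end{proof}

\section{Energy cascades and the nonexistence of attractors}

In this section $\omega$ is a gauge which violates \eqref{osgood}.

\begin{lemma}
There are numbers $0<\omega_k\le\omega(\lambda_k)$, $k\ge1$, with $\sum1/\omega_k<\infty$, $\omega_{k+1}/\omega_k\to1$ and $\omega_k\le Ck^2$.
\end{lemma}

\begin{proof}
The sequence $b_j=1/\omega(\lambda_j)$ is nonincreasing and summable. Put $1/\omega_k=8\sum_{j\ge1}jb_j/(j+k)^2$. The terms with $j\le k$ contribute at least $b_k$, and $\sum_k1/\omega_k\le8\sum_jb_j$. Finally $1\le\omega_{k+1}/\omega_k\le(1+1/k)^2$.
\end{proof}

\subsection*{The choice of constants}
We choose the constants in the following order.
\begin{enumerate}
\item Take $r\le1/5$ and $\delta$ as in Proposition~\ref{shadow}. We take $r$ so small that the solutions of \eqref{four} with $\|\xi-y^0\|_\cX\le r$ and $|p|\le r$ stay within $r_0/2$ of $y$ on $[0,1]$. Let $R_0$ bound $\|z\|_\cX$ and $|z|_2$ on $\mathcal U$.
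\item Take a small $\delta_1$, and $v_i$, $g_{p,i}$ from Lemma~\ref{ridge}. Choose $\delta_0>0$ so that all $g_{p,i}$ vanish on $[-2\delta_0,2\delta_0]$.
\item Take an integer $L\ge1$ such that, for all $i$,
\begin{equation}\label{L}
R_0\sum_jq^{-|k+j|}\bigl(v_{ij}+q^{-|j|/2}\bigr)\le\delta_0/2\qquad\text{if }|k|>L .
\end{equation}
\item Take a small $\delta_2$, and apply Proposition~\ref{op} to the $v_i$ with accuracy $\delta_2$.
\item Take a large $n_0$.
\end{enumerate}
Below, $o(1)$ refers to $n_0\to\infty$ and is uniform in $n,k\ge n_0$ and on $\mathcal P$. Constants are independent of $n_0$ until $n_0$ is fixed. Put
\begin{gather*}
\lambda=\lambda_{n_0},\qquad j_0=\lceil n_0/2\rceil,\qquad t_*=\lambda^{-1/8},\\
t_{n_0}=0,\qquad t_{n+1}=t_n+1/\omega_n,\qquad t_\infty=\lim t_n=o(1),
\end{gather*}
and $\cD=\partial_t^2+\partial_t+400+\bH$.

Given a point of $\mathcal P$, define for $k,n\ge n_0$
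\begin{gather*}
f_k(s,u)=\omega_k\lambda_kM_k\sum_i\frac{c_i1_{J_i}(\lambda_ks)}{\int_{J_i}V}\,g_{p^k,i}\Bigl(\frac{c_iu}{M_k}\Bigr),\\
f^{(n)}=\sum_{k\ge n_0,\ |k-n|\le L}f_k .
\end{gather*}
The function $f_k$ is supported where $s$ is comparable to $1/\lambda_k$ and $|u|$ to $M_k$. With $F_k$ its primitive in $u$,
\begin{equation}\label{size}
\begin{gathered}
|\partial_uf_k|\le C\omega_k\lambda_k,\qquad\bigl\|\sup_u|f_k|\bigr\|\le C\omega_k,\\
\int\sup_u\bigl(|F_k|+|uf_k|\bigr)\,dx\le C\omega_k/\lambda_k .
\end{gathered}
\end{equation}
Let $\mathcal O=\{s\le C/\lambda\}$ be a ball containing the spatial supports of all $f_k$.

\subsection*{An incoming wave}
We first construct a solution of the linear equation which creates the initial pulse in $\mathcal O$ shortly before $t=0$. Let $\mathsf k\ge0$ be a Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. Put
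\[
\psi=1_{[-t_*/2,1]}*\lambda^{1/4}\mathsf k(\lambda^{1/4}\cdot),\qquad\psi(t)=\int\check\psi(\sigma)e^{i\sigma t}\,d\sigma .
\]
Then $0\le\psi\le1$, $\psi=o(1)$ for $t\le-t_*$, $\psi=1+o(1)$ on $[0,t_\infty]$, and $\int(1+|\sigma|)|\check\psi|\,d\sigma\le C\lambda^{1/4}$.

For $j\ge j_0$ and $|\sigma|\le\lambda^{1/4}$ let $\varsigma_j=2+i(\lambda_j+\sigma)$. Let $\mu_j=\lambda_j+\sigma-\frac52i+o(1)$ be the root of $\mu_j^2=-(\varsigma_j^2+\varsigma_j+400)$. With $m=\sqrt{402}$ set
\begin{gather*}
u^{\rm in}=e^t\varphi_{im}+u^{\rm osc},\\
u^{\rm osc}=\Im\sum_{j=j_0}^{n_0+2}\xi^{n_0}_{j-n_0}\phi_j(0)\int\check\psi(\sigma)e^{\varsigma_jt}\varphi_{\mu_j}\,d\sigma .
\end{gather*}
Then $\cD u^{\rm in}=0$. This function has only locally finite energy, which will be repaired at the end. By Proposition~\ref{op}(2), $|\varphi_{\mu_j}-\varphi_{\lambda_j}|\le C(1+|\sigma|)/\lambda$ on $\mathcal O$. Hence, on $\mathcal O$ and for $t\le1$,
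\begin{equation}\label{in}
u^{\rm in}=e^{2t}\psi(t)\sum_{j\ge j_0}\Im\bigl(\xi^{n_0}_{j-n_0}e^{i\lambda_jt}\bigr)\phi_j+o(M_{n_0}),
\end{equation}
and the time derivative of the error is $o(\lambda M_{n_0})$.

If a function has the component $x_j(t)\phi_j$ along $\phi_j$, we call $z_j=e^{-i\lambda_jt}(\dot x_j/\lambda_j+ix_j)$ its $j$-th \emph{amplitude}. Thus $x_j=\Im(z_je^{i\lambda_jt})$. For a solution of $\cD w=g$ and $j\ge j_0$,
\begin{equation}\label{amp}
\dot z_j=e^{-i\lambda_jt}\lambda_j\la g,\phi_j\ra+O(|z_j|).
\end{equation}
Let $u^0$ be the solution of $\cD u^0=0$ in the span of $\phi_{j_0},\dots,\phi_{n_0+2}$ with amplitudes $\xi^{n_0}_{j-n_0}$ at $t=0$. By \eqref{in} and \eqref{amp}, the difference $\mathsf e=u^{\rm in}-u^0$ satisfies
\begin{equation}\label{e}
|\mathsf e|+|\mathsf e_t|/\lambda=o(M_{n_0})\quad\text{on }[0,t_\infty]\times\mathcal O .
\end{equation}

\subsection*{Solutions with jumps}
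We define a radial function $w$ and write $u=u^{\rm in}+w$. Let $w=0$ for $t\le-t_*$. Let $w$ solve
\[
\cD w=\hat f^{(n_0)}(u)\ \text{ on }[-t_*,t_{n_0+1}),\qquad\cD w=\hat f^{(n)}(u)\ \text{ on }[t_n,t_{n+1}),\ n>n_0 .
\]
Each $f^{(n)}$ is globally Lipschitzian in $u$, so these problems are well posed in $Z$. For $j\ge j_0$ let $z_j$ be the amplitudes of $u^0+w$. At each time $t_n$, $n>n_0$, we reset the components of $(w,w_t)$ along the $\phi_j$, $j\ge j_0$, so that $z_j(t_n)=\xi^n_{j-n}$. The part $w^\perp$ of $w$ orthogonal to these $\phi_j$, and its time derivative, are not changed. Thus
\[
u=U+w^\perp+\mathsf e,\qquad U=\sum_{j\ge j_0}x_j\phi_j .
\]
For $j<j_0$ we simply put $z_j=\xi^n_{j-n}$ on $[t_n,t_{n+1})$. These numbers do not enter $u$. Finally let
\[
\Xi^n_j=z_{n+1+j}(t_{n+1}-).
\]
Convergence in $\mathcal P$ implies $\ell^2$-convergence of each $\xi^n$. So $\Xi^n_j$ is continuous on $\mathcal P$.

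\begin{lemma}\label{rad}
We have $\|(w^\perp,w^\perp_t)\|_Z=o(1)$ on $[0,t_\infty)$. For $0\le t<t_\infty$, $k\ge n_0$ and $s\in J_i$,
\begin{equation}\label{arg}
c_iu(t,s/\lambda_k)/M_k=\sum_{j\ge j_0}x_j(t)\,c_i\phi_{j-k}(s)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
A change of variables gives
\begin{multline}\label{force}
\lambda_j\la\hat f_k(u),\phi_j\ra\\
=\omega_kq^{j-k}\sum_i\frac1{\int_{J_i}V}\int_{J_i}g_{p^k,i}\Bigl(\frac{c_iu(t,s/\lambda_k)}{M_k}\Bigr)c_i\phi_{j-k}(s)V\,ds .
\end{multline}
By Proposition~\ref{op}(1) this is $O(\omega_kq^{-|j-k|})$. Since $\omega_{n_0}t_*=o(1)$, we get from \eqref{size} and \eqref{amp}
\begin{equation}\label{start}
\|(w,w_t)\|_Z=o(1)\ \text{ on }[-t_*,0],\qquad z_j(0)=\xi^{n_0}_{j-n_0}+o(1)q^{-|j-n_0|}.
\end{equation}
In the same way,
\begin{equation}\label{apriori}
|z_j|+|\dot z_j|/\omega_n\le Cq^{-|j-n|}\quad\text{on }[t_n,t_{n+1}).
\end{equation}

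Let $g$ be the right side of the equation for $w$, and $g^\perp$ its part orthogonal to the $\phi_j$, $j\ge j_0$. The function $\Psi=w^\perp_t+i\bH^{1/2}w^\perp$ satisfies $\Psi_t=i\bH^{1/2}\Psi+g^\perp-w^\perp_t-400w^\perp$. Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{duh}
\|(w^\perp,w^\perp_t)(t)\|_Z\le o(1)+C\sup_{0\le t'\le t}\Bigl\|\int_0^{t'}e^{-i\tau\bH^{1/2}}g^\perp(\tau)\,d\tau\Bigr\| .
\end{equation}
As long as the left side is at most $1$, \eqref{e} and \eqref{apriori} give $\|u_t\|_{L^2(\mathcal O)}\le C$. On $[t_n,t_{n+1})$ we then have $\|g\|\le C\omega_n$ and $\|g_t\|\le C\omega_n\lambda_n$, and $g$ is supported in $\{s\le C/\lambda_n\}$. We rescale by $\lambda_n$ and apply Proposition~\ref{op}(3) with $l=\lambda_n/\omega_n$. It shows that $\Pi g$ contributes at most $C(\omega_n/\lambda_n)^\theta$ to \eqref{duh} on this interval.

The remainder $g^\perp-\Pi g$ has frequencies at most $\lambda_{j_0}$. By \eqref{radial}, $|\la g,h\ra|\le C\lambda_n^{-1}\|g\|\,\|\bH^{1/2}h\|$ for radial $h$. So the remainder contributes at most $C\lambda_{j_0}/\lambda_n$. Both contributions sum to $o(1)$ over $n\ge n_0$, and a continuity argument proves the first assertion. The second follows from it by \eqref{radial} and \eqref{e}.
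\end{proof}

\begin{lemma}\label{verify}
If $\delta_1$ and $\delta_2$ are small and $n_0$ is large, then \eqref{sh} holds, and $(z_{n+j}(t))_j\in\mathcal U$ for $t_n\le t<t_{n+1}$.
\end{lemma}

\begin{proof}
Put $\tau=\omega_n(t-t_n)\in[0,1)$ and $\tilde z_j(\tau)=z_{n+j}(t)$. We argue as long as $\tilde z\in\mathcal U$. By \eqref{arg}, \eqref{force} and Proposition~\ref{op}(1), for $|k-n|\le L$,
\[
\omega_n^{-1}\lambda_j\la\hat f_k(u),\phi_j\ra=q^{j-k}\partial_{x_j}\bigl[W_{p^k}(x_k,x_{k+1},x_{k+2})\bigr]+\bigl(O(\delta_2)+o(1)\bigr)q^{-|j-n|}.
\]
The constant in $O(\delta_2)$ depends only on choices made before $\delta_2$.

Insert this into \eqref{amp}. The main term is a smooth function of $(z_k,z_{k+1},z_{k+2})$ and of $(\lambda_kt,\lambda_{k+1}t)\in\mathbb T^2$. By \eqref{apriori}, the first argument is uniformly Lipschitzian in $\tau$. The second follows a uniquely ergodic flow at a speed comparable to $\lambda_n/\omega_n\to\infty$. Subdividing into short $\tau$-intervals, we may therefore replace the main term, under the integral sign, by its mean over $\mathbb T^2$, with error $o(1)$. By \eqref{mean}, the result is $\cV_{k-n}[\la W_{p^k}\ra](\tilde z)$. Lemma~\ref{ridge} and the definition of $\mathcal U$ now give
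\[
\Bigl\|\tilde z(\tau)-\xi^n-\int_0^\tau\bigl(\cV_0[h_{p^n}]+\cV_1[h_0]\bigr)(\tilde z)\,d\tau'\Bigr\|_\cX\le C_0\delta_1+O(\delta_2)+o(1),
\]
where $C_0$ depends only on $R_0$. For $n=n_0$ we have also used \eqref{start}. By Gronwall's lemma, $\tilde z$ stays as close as we wish to the solution of \eqref{four} with data $\xi^n$ and $p=p^n$. So it remains in $\mathcal U$, and the first inequality in \eqref{sh} holds.

For the second, let $g$ be as in the previous proof. By \eqref{amp},
\[
\frac d{dt}|z|_2^2=2\la g,U_t\ra+O(1)=2\la g,u_t\ra-2\la g,w^\perp_t\ra-2\la g,\mathsf e_t\ra+O(1).
\]
We integrate over the intervals $[t_k,t_{k+1})$, $n_0\le k\le n$, and add. On each of them $\la g,u_t\ra$ is the derivative of $\int\hat F^{(k)}(u)\,dx$, so by \eqref{size} it contributes $O(\omega_k/\lambda_k)$. Since $\|g\|_{L^1}\le C\omega_k\lambda_k^{-N/2}$, the term $\la g,\mathsf e_t\ra$ contributes $o(1)(\lambda/\lambda_k)^{N/2}$, by \eqref{e}. The total integral of $\la g,w^\perp_t\ra$ is $o(1)$, by the linear energy equality for $w^\perp$ and Lemma~\ref{rad}. The last term gives $O(t_\infty)$. Together with \eqref{start}, the sum in \eqref{sh} is therefore $o(1)$.
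\end{proof}

We arrive at our second main result. By the \emph{energy inequality} we mean \eqref{ee} with $\le$ in place of $=$, where $t_0$ is the initial time.

\begin{theorem}\label{main2}
Let $N\ge3$ and let $\omega$ be a gauge which violates \eqref{osgood}. There is an equation
\[
u_{tt}+u_t+400u-\operatorname{div}(A(x)\nabla u)=f(x,u),\qquad x\in\R^N,
\]
which satisfies Hypothesis~\ref{hyp} with this gauge, with constant $a$ and with $\sup_u(|F|+|uf|)\in L^1$, and which has a weak solution $z$ on an interval $(-\infty,t_\infty)$, $0<t_\infty<\infty$, with the following properties.
\begin{enumerate}
\item $z$ is continuous and bounded in $Z$, but $z([0,t_\infty))$ is not relatively compact.
\item For every $t_0<t_\infty$, a weak solution which starts from $z(t_0)$ at time $t_0$ and obeys the energy inequality coincides with $z$ as long as both are defined.
\end{enumerate}
Consequently, however one selects weak solutions obeying the energy inequality, they do not form a global semiflow on $Z$, and no compact set attracts all bounded sets. The scalar coefficient $A$ may be taken uniformly as close to $1$ as we wish.
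\end{theorem}

\begin{proof}
\emph{Step 1: the cascade.} Fix $n_0$ large, and take the point of $\mathcal P$ given by Proposition~\ref{shadow} and Lemma~\ref{verify}. Then $(w,w_t)$ has no jumps. By \eqref{L} and \eqref{arg},
\begin{equation}\label{off}
|c_iu(t,s)/M_k|\le\delta_0\quad\text{for }\lambda_ks\in J_i,
\end{equation}
whenever $t_n\le t<t_{n+1}$ and $|k-n|>L$. By \eqref{in}, \eqref{start} and \eqref{radial}, this also holds for $-t_*\le t\le0$ and $k>n_0+L$, and for $t\le-t_*$ and all $k\ge n_0$. So the terms $f_k$ which we omitted vanish along $u$, and
\[
\cD u=\sum_{k\ge n_0}\hat f_k(u)\quad\text{on }(-\infty,t_\infty)\times\R^N .
\]
By finite speed of propagation, $w=0$ for $s\ge1$.

\emph{Step 2: making the energy finite.} The kernel in \eqref{volt} is at least a quarter of the kernel for $\eta=0$. Comparing the two series, we see that $\varphi_{im}(s)$ is at least the mean of $e^{msx_1/2}$ over the unit sphere. Hence $\varphi_{im}(s)\ge ce^{ms/3}$, and $m/3>6$. On the other hand, Proposition~\ref{op}(2) gives $|u^{\rm osc}_t|\le Ce^{2t+6s}$. So for a large $d>1$,
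\[
|u^{\rm osc}_t|\le\tfrac12e^t\varphi_{im}\qquad\text{for }s\ge d,\ t\le1 .
\]
The function $\varphi_{im}\int_s^\infty(V\varphi_{im}^2)^{-1}$ is a positive, exponentially decaying solution of $\bH v+m^2v=0$ for $s>0$. Let $\Phi>0$ equal this function for $s\ge d+2$ and $\varphi_{im}$ for $s\le d+1$. Let $0\le\chi_d\le1$ equal $1$ for $s\le d$ and $0$ for $s\ge d+1$. In both cases we use cut-off functions which are smooth in the variable $\int ds/V$, so that the commutators with $\bH$ produce bounded functions. Put
\[
\bar u=e^t\Phi+\chi_du^{\rm osc}+w,\qquad z=(\bar u,\bar u_t).
\]
Then $\cD\bar u=\sum_k\hat f_k(\bar u)+G$, where $G$ is supported in the annulus $d\le s\le d+2$. There $G$ and $\bar u$ are defined for all $t\le1$, and for a bounded function $G_0(s)$,
\[
G,\ G_t=e^tG_0+O(e^{2t}),\qquad\bar u,\ \bar u_t=e^t\Phi+O(e^{2t}),\qquad\bar u_t\ge\tfrac12e^t\Phi .
\]
We may therefore define $f^*$ on the annulus by $f^*(s,\bar u(t,s))=G(t,s)$ and $f^*(s,0)=0$. It is $C^1$ in $u\in[0,\bar u(1,s)]$, with the bounded derivative $G_t/\bar u_t$. Extend it affinely in $u$, multiply by a cut-off for large $|u|$, and put $f^*=0$ outside the annulus. Then $\bar u$ solves the equation with $f=f^*+\sum_kf_k$.

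\emph{Step 3: the hypotheses.} We have $f(x,0)=0$, and $\sup_u(|F|+|uf|)$ is integrable by \eqref{size}. At each $x$ the number of nonzero $f_k$ is bounded. On the support of $f_k$ we have $\lambda_k\le C|u|^\rho$. Since $\omega_k\le\omega(\lambda_k)$, \eqref{size} gives, for some $C_1$,
\[
|\partial_uf|\le(C_1+C_1|u|^\rho)\,\omega(C_1+C_1|u|^\rho).
\]
Taking $C_1^{1/\rho}u$ as the new unknown, we obtain \eqref{growth} with $a=C_1$. This does not affect the other assertions, so we keep the old unknown.

\emph{Step 4: proof of} (1). The function $e^t\Phi+\chi_du^{\rm osc}$ defines a bounded Lipschitzian curve in $Z$ on $(-\infty,1]$. The curve $(w,w_t)$ is continuous, and bounded by Lemmas~\ref{rad} and~\ref{verify}. For $n\ge n_0+3$,
\[
|\la w_t(t_n)+i\bH^{1/2}w(t_n),\lambda_n\phi_n\ra|=|\xi^n_0|\ge2^{-1/2}-r\ge\tfrac12 .
\]
As the functions $\lambda_n\phi_n$ are orthonormal, $(z(t_n))_n$ has no convergent subsequence.

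\emph{Step 5: proof of} (2). We use a relative energy argument as in \cite{S}. Fix $t_0<t'<t_\infty$, and write $f=f^\flat+f^\sharp$ with $f^\sharp=\sum_{k>K}f_k$. We take $K$ so large that \eqref{off} holds for $k>K$ and $t\le t'$. Then $\bar u$ solves the equation with the globally Lipschitzian nonlinearity $f^\flat$ up to time $t'$. Since $z$ is Lipschitzian for $t\le-t_*$, comparison with its time translates shows that it is so for $t\le t'$. In particular $\bar u_t$ is bounded in $H^1$, and $|\bar u_t|\le CM_k$ on the spatial support of $f_k$, by \eqref{radial}.

Let $\tilde u$ be a solution as in (2), not necessarily radial, and put $v=\tilde u-\bar u$. Where $f_k(\tilde u)$ or $F_k(\tilde u)$ is nonzero, \eqref{off} and the choice of $\delta_0$ give $|v|\ge cM_k$. Hence
\begin{equation}\label{hardy}
|\hat F_k(\tilde u)|+M_k|\hat f_k(\tilde u)|\le C\frac{\omega_k}{\lambda_k}\frac{v^2}{|x|^2}.
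\end{equation}
The regularity of $\bar u$ allows us to test each of the two equations with the time derivative of the other solution. Subtract the resulting identity from the sum of the energy inequality for $\tilde u$ and the energy equality for $\bar u$. This gives
\begin{multline*}
\tfrac12\|(v,v_t)(t)\|_Z^2\le\int\hat F^\sharp(\tilde u(t))\,dx\\
+\int_{t_0}^t\bigl(\la\hat f^\flat(\tilde u)-\hat f^\flat(\bar u),v_t\ra-\la\hat f^\sharp(\tilde u),\bar u_t\ra\bigr)\,d\tau .
\end{multline*}
By \eqref{hardy} and Hardy's inequality, the first term on the right is at most $\frac14\|v\|_1^2$ if $K$ is large, and the integrand of the second is at most $C\|(v,v_t)\|_Z^2$. Gronwall's lemma gives $v=0$.

\emph{Step 6: the consequences.} By (2), a global semiflow of such solutions would continue $z$ continuously to $t_\infty$, contrary to (1). Finally, let $\mathcal S$ be the bounded set $z((-\infty,0])$. For $t<t_\infty$ and every $\tau\ge t_\infty$, the solution starting from $z(t-\tau)\in\mathcal S$ reaches $z(t)$ after time $\tau$. A closed set which attracts $\mathcal S$ must therefore contain the whole range of $z$. By (1) it is not compact.
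\end{proof}

\end{document}
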